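\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumerate}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathrm{E}}
\newcommand{\st}{\mbox{$s$-$t$} }
\newcommand{\dd}{\,\mathrm{d}}

\title{Narrowing the Integrality Gap for the $s$-$t$ Path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm for the metric \st path TSP whose output costs at most $\frac32+\frac1{132}<1.5076$ times the optimum of the path-variant Held-Karp relaxation. The integrality gap of this relaxation is at least $3/2$, and is conjectured to be exactly $3/2$. An, Kleinberg, and Shmoys bounded it by the golden ratio, and a sequence of improvements brought the bound down to $1.5273$. Our algorithm follows Seb\H{o} and van Zuylen in deleting edges from layered spanning trees before correcting parity. It differs in choosing the trees under a modified cost that anticipates parity correction, and in using a three-coloring of the narrow cuts to decide which edges to delete. The main tool of the analysis is a strengthening of the decomposition theorem of Gottschalk and Vygen. The same analysis proves the conjectured factor of $3/2$ whenever no cut has value strictly between $5/3$ and $2$, and hence for all third-integral solutions.
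\end{abstract}

\section{Introduction}

The metric \st path TSP asks for a cheapest Hamiltonian path between two given points $s$ and $t$ of a finite metric space. Hoogeveen~\cite{H} showed that Christofides' algorithm~\cite{C}, adapted to this problem, has approximation ratio $5/3$. An, Kleinberg, and Shmoys~\cite{AKS} lowered the ratio to $\frac{1+\sqrt5}{2}$. Their guarantee is relative to the path-variant Held-Karp relaxation, so it also bounds the integrality gap of that relaxation. This gap is at least $3/2$ (see~\cite{AKS}), and whether it equals $3/2$ is a well-known open question. The best upper bound known has been $1.5273$~\cite{TV,Zh}. In this paper we give a deterministic polynomial-time algorithm with an LP-relative guarantee of $\frac32+\frac1{132}<1.5076$. This removes more than $70\%$ of the remaining distance to the lower bound.

The earlier bounds all come from studying the \emph{narrow cuts} of a Held-Karp solution $x$, the cuts of value less than $2$. They are the only obstacle to Wolsey's argument~\cite{W}, which pays for parity correction with $x/2$, and they form a chain~\cite{AKS}. Seb\H{o}~\cite{S} sharpened the analysis of~\cite{AKS} to $8/5$, and Vygen~\cite{V} obtained $1.599$ by choosing the decomposition of $x$ into spanning trees with care. Gao~\cite{G} had shown that the support of $x$ contains a spanning tree with a single edge in every narrow cut. Gottschalk and Vygen~\cite{GV} extended this to a layered decomposition of $x$ and obtained $1.566$; Schalekamp, Seb\H{o}, Traub, and van Zuylen~\cite{SSTZ} later gave a short matroidal proof of the decomposition theorem. Seb\H{o} and van Zuylen~\cite{SZ} reached $\frac32+\frac1{34}$ by deleting the \emph{lonely} edges of each tree, those that are alone in a narrow cut, and reconnecting the graph after parity correction. Traub and Vygen~\cite{TV} improved the analysis of that algorithm to $1.5284$ by weighting the trees nonuniformly, and Zhong~\cite{Zh} optimized the weights to obtain $1.5273$.

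Smaller ratios are known if the output is compared with an optimal path instead of the LP. Dynamic programming yields $3/2+\epsilon$~\cite{TV2} and $3/2$~\cite{Ze}, and the reduction of Traub, Vygen, and Zenklusen~\cite{TVZ}, applied to the algorithm of Karlin, Klein, and Oveis Gharan~\cite{KKO}, yields a ratio slightly below $3/2$. These results do not bound the integrality gap, and we do not improve on them; our subject is the guarantee relative to the LP.

As in~\cite{GV,SZ,TV}, we use one spanning tree for each \emph{level} $\sigma\in(0,1]$, with a single edge in every cut of value at most $2-\sigma$. The remaining narrow cuts may be deficient for $x/2$, and the analyses of~\cite{SZ,TV,Zh} repair each of them separately. We let one edge of the tree repair all the cuts it crosses. Traub~\cite{T} used the tree's own edges for parity correction in the $T$-tour problem, observing that they cause no reconnection cost, and we rely on this observation as well.

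The difficulty is to pay for a tree edge that crosses several narrow cuts. Call such an edge \emph{long}, and call an edge \emph{short} if it crosses only one. We compare the cost of a long edge with the cheapest short edges of the cuts it crosses, and pay for it in two parts. The part up to the largest of these costs is paid by deleting lonely edges. For this we keep some lonely edges, which makes reconnection cheaper, and we choose them by a three-coloring so that every edge crossing two expensive cuts crosses an expensive cut whose lonely edge is deleted. The excess is paid by the trees themselves. We prove that the cheapest layered trees cost less than $x$ on average, by an amount proportional to this excess (Lemma~\ref{l:trees}). This strengthens the Gottschalk-Vygen theorem and is our main technical contribution.

Section~\ref{s:pre} sets up the notation, and Section~\ref{s:main} gives the algorithm and its analysis. Section~\ref{s:appl} shows that the analysis yields exactly $3/2$ for a class of solutions that includes the third-integral ones. The general conjecture remains open; see Section~\ref{s:oq}.

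\section{Preliminaries}\label{s:pre}

The input is a complete graph $G=(V,E)$ on $n\geq3$ vertices, a metric cost $c:E\to\mathbb{R}_+$, and distinct endpoints $s,t\in V$. For $W\subseteq V$, we write $E(W)$ for the set of edges with both ends in $W$ and $\delta(W)$ for those with exactly one. For $B\subseteq E$, let $B[W]:=B\cap E(W)$, and let $\chi_B$ be the incidence vector of $B$. For $v,w\in\mathbb{R}^E$, let $v(B):=\sum_{e\in B}v_e$ and $w(v):=\sum_e w(e)v_e$. The maximum of an empty set is $0$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{defn}
The \emph{path-variant Held-Karp relaxation} minimizes $c(x)$ over $x\in\mathbb{R}^E_+$ subject to
\[
\begin{array}{ll}
x(\delta(W))\geq 1 &\text{if } |W\cap\{s,t\}|=1,\\
x(\delta(W))\geq 2 &\text{if } |W\cap\{s,t\}|\neq1 \text{ and } \emptyset\neq W\subsetneq V,\\
x(\delta(\{v\}))=2-|\{v\}\cap\{s,t\}| &\text{for all } v\in V.
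\end{array}
\]
\end{defn}

An optimal solution can be found in polynomial time~\cite{GLS}. We fix a solution $x$; the analysis uses only its feasibility. For nonempty $W\subseteq V$, define
\begin{equation}\label{e:d}
d(W):=|W|-1-x(E(W))=\frac{x(\delta(W))+|W\cap\{s,t\}|}{2}-1\geq0,
\end{equation}
where the equality follows from the degree constraints. If $W\cap W'\neq\emptyset$, then $d(W)+d(W')\geq d(W\cap W')+d(W\cup W')$.

For $T\subseteq V$ of even size, a \emph{$T$-join} is an edge set whose odd-degree vertices are exactly $T$. A \emph{fractional $T$-join dominator} is a vector $y\in\mathbb{R}_+^E$ with $y(\delta(W))\geq1$ whenever $|W\cap T|$ is odd. Under any nonnegative edge costs, a cheapest $T$-join can be found in polynomial time, and it costs no more than any fractional $T$-join dominator~\cite{EJ}. A \emph{tour} is a connected spanning multigraph whose odd-degree vertices are $s$ and $t$. Every tour can be shortcut to a Hamiltonian \st path without increasing the cost.

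A cut is \emph{narrow} if its $x$-value is less than $2$.

\begin{lemma}[\cite{AKS}]\label{l:chain}
There are sets $\{s\}=U_1\subsetneq\cdots\subsetneq U_m=V\setminus\{t\}$, computable in polynomial time, such that the narrow cuts are exactly $C_i:=\delta(U_i)$ for $1\leq i\leq m$.
\end{lemma}

We picture the chain from left to right, and refer to $C_i$ as cut $i$. Let $z_i:=2-x(C_i)\in(0,1]$, so that $z_1=z_m=1$. From~\eqref{e:d} we have $d(U_i)=d(V\setminus U_i)=(1-z_i)/2$. For $i<j$, the identity $x(\delta(U_j\setminus U_i))=x(C_i)+x(C_j)-2x(C_i\cap C_j)$ gives
\begin{equation}\label{e:interval}
d(U_j\setminus U_i)+x(C_i\cap C_j)=1-\frac{z_i+z_j}{2}.
\end{equation}

\begin{defn}
Let $\tau\in(0,1]$ be a \emph{level}. Cut $i$ is \emph{$\tau$-active} if $z_i\geq\tau$. The $\tau$-active cuts divide $V$ into the \emph{$\tau$-layers}, the first of which is $\{s\}$ and the last $\{t\}$. Let $I_\tau(e)$ be the set of $\tau$-active $i$ with $e\in C_i$. An edge $e$ is \emph{$\tau$-short} if $|I_\tau(e)|=1$, and \emph{$\tau$-long} if $|I_\tau(e)|\geq2$.

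A \emph{$\tau$-tree} consists of a spanning tree of each $\tau$-layer and one $\tau$-short edge from each $\tau$-active cut. The latter are its \emph{lonely} edges.
\end{defn}

The $\tau$-trees are spanning trees of $G$. As observed in~\cite{SZ}, they are the bases of a matroid $\mathcal{M}_\tau$: it is the direct sum of the graphic matroids of the layers and a rank-one uniform matroid on the short edges of each active cut, with the long edges as loops.

\begin{lemma}\label{l:layers}
Every union $I$ of consecutive $\tau$-layers has $d(I)\leq1-\tau$. The $\tau$-short edges of each $\tau$-active cut have total $x$-value at least $\tau$.
\end{lemma}
\begin{proof}
The first statement follows from~\eqref{e:interval} and the formula preceding it. If $X$ and $X'$ are adjacent $\tau$-layers, the edges between them have $x$-value $d(X)+d(X')+1-d(X\cup X')\geq\tau$.
\end{proof}

For a $\tau$-active cut $i$, let $f_i^\tau$ be a cheapest $\tau$-short edge in $C_i$, and let $a_i^\tau:=c(f_i^\tau)$. Set $a_i^\tau:=0$ for $\tau>z_i$. A short edge of $C_i$ remains short as the level rises to $z_i$, so $a_i^\tau$ is nonincreasing in $\tau$. Let $M_e^\tau$ and $N_e^\tau$ be the largest and second largest of the numbers $a_i^\tau$ with $i\in I_\tau(e)$, counted with multiplicity and taken to be $0$ if they do not exist. For a $\tau$-layer $X$, let $b_X^\tau$ be the maximum of $a_i^\tau$ over the one or two active cuts bounding $X$.

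\section{Improving upon $1.5273$}\label{s:main}

\subsection{Algorithm}

Let $\sigma_0:=2/67$, and define
\[
(\alpha_\tau,\beta_\tau):=\begin{cases}(1/4,\,0)&\text{if }\tau\leq\sigma_0,\\ (1/8,\,1/4)&\text{if }\tau>\sigma_0.\end{cases}
\]
In both cases $2\alpha_\tau+\beta_\tau=1/2$. The value of $\sigma_0$ matters only in the last step of the analysis. At level $\tau$, an edge $e$ receives the surcharge
\[
\varphi^\tau(e):=\begin{cases}
(\alpha_\tau+\beta_\tau)\,c(e)&\text{if $e$ is $\tau$-long},\\
\alpha_\tau a_i^\tau&\text{if }I_\tau(e)=\{i\},\\
0&\text{if }I_\tau(e)=\emptyset.
\end{cases}
\]
For $v\in\mathbb{R}^E$, let $d_v(X):=|X|-1-v(E(X))$ and
\[
L(v):=c(v)+\int_0^1\Big(\varphi^\tau(v)+\beta_\tau\sum_{X\text{ a $\tau$-layer}}b_X^\tau\,d_v(X)\Big)\dd\tau .
\]
For a tree $S$ we write $L(S)$ and $d_S$ in place of $L(\chi_S)$ and $d_{\chi_S}$. The integral will pay for repairing the narrow cuts. The function $L$ is affine, and its integrand is a step function with at most $m+1$ steps. A $\sigma$-tree minimizing $L$ can therefore be found by the greedy algorithm.

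The \emph{coloring at level $\sigma$} assigns one of three colors to each $\sigma$-active cut. We process these cuts in nonincreasing order of $a_i^\sigma$, and give each a color different from those of the nearest already colored cuts on its left and on its right. (This is the usual three-coloring of a triangulated polygon.) At every moment, consecutive colored cuts have different colors. The family $\mathcal{D}_\sigma$ has four members: the set of all $\sigma$-active cuts, and the three sets obtained from it by removing one color class. Each active cut lies in three of the four.

For $D\in\mathcal{D}_\sigma$ we use the cost function of~\cite{SZ} that accounts for reconnection:
\[
c_D(e):=c(e)+2\Big(\sum_{i\in D\cap I_\sigma(e)}a_i^\sigma-\max_{i\in D\cap I_\sigma(e)}a_i^\sigma\Big).
\]

\begin{algorithm}[ht]
\caption{Rounding a Held-Karp solution $x$}\label{a:main}
\begin{algorithmic}[1]
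\FOR{$\sigma\in\{z_1,\ldots,z_m\}$}
\STATE Find a $\sigma$-tree $S_\sigma$ minimizing $L$; let $\ell_i$ be its lonely edge in the active cut $i$.
\STATE\label{st:double} Form a candidate from $S_\sigma$ by doubling every edge that is not on its \st path.
\FOR{$D\in\mathcal{D}_\sigma$}
\STATE $F\gets S_\sigma\setminus\{\ell_i: i\in D\}$; \ $T\gets\{\text{odd-degree vertices of }F\}\,\triangle\,\{s,t\}$.
\STATE Find a $T$-join $J$ minimizing $c_D$.
\STATE\label{st:delete} Form a candidate from the multigraph $F+J$: for each $e\in J$, add two copies of $f_i^\sigma$ for every $i\in D\cap I_\sigma(e)$ except one that maximizes $a_i^\sigma$.
\ENDFOR
\ENDFOR
\STATE Shortcut the cheapest candidate to a Hamiltonian \st path $H$, and return $H$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{a:main} runs in polynomial time. An arbitrary level $\sigma\in(0,1]$ has the same active cuts as the smallest $z_i\geq\sigma$, so we may speak of $S_\sigma$ and of the candidates at every level.

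\begin{thm}\label{t:main}
Algorithm~\ref{a:main} returns a Hamiltonian \st path $H$ with $c(H)\leq\left(\frac32+\frac1{132}\right)c(x)$.
\end{thm}

\begin{cor}
The path-variant Held-Karp relaxation has integrality gap at most $\frac{199}{132}<1.5076$.
\end{cor}

The analysis is expressed in terms of five functions of the level:
\begin{gather*}
A(\tau):=\sum_i a_i^\tau,\qquad Z(\tau):=\sum_i z_ia_i^\tau,\qquad R(\tau):=\sum_e x_eN_e^\tau,\\
\Delta(\tau):=\sum_e x_eM_e^\tau-A(\tau),\qquad \Gamma(\tau):=A(\tau)-\Delta(\tau).
\end{gather*}
We compare them by integrating over a cost threshold $\theta\geq0$. Let $Q(\tau,\theta):=\{i: a_i^\tau>\theta\}$. The cuts in $Q=Q(\tau,\theta)$ divide $V$ into $|Q|+1$ \emph{segments}. Since $x(E)=n-1$,
\begin{equation}\label{e:Delta}
\Delta(\tau)=\int_0^\infty\Big(x\Big(\bigcup_{i\in Q}C_i\Big)-|Q|\Big)\dd\theta=\int_0^\infty\sum_{I\text{ a segment}}d(I)\dd\theta .
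\end{equation}

\begin{lemma}\label{l:Gamma}
The function $\Gamma$ is nonincreasing, and $0\leq\Gamma\leq A$.
\end{lemma}
\begin{proof}
By~\eqref{e:Delta}, $\Delta\geq0$, and $\Gamma(\tau)$ is the integral over $\theta$ of $2|Q|-x(\bigcup_{i\in Q}C_i)$. This expression vanishes for $Q=\emptyset$ and increases with $Q$, because $x(C_i)<2$. The set $Q(\tau,\theta)$ shrinks as $\tau$ grows.
\end{proof}

\subsection{The candidates at one level}

In this subsection we fix $\sigma$ and write $S:=S_\sigma$. Let
\[
K(\sigma):=\frac18\int_0^1A(\max\{\sigma,\tau\})\dd\tau=\frac18\sum_{i\text{ $\sigma$-active}}\int_0^{z_i}a_i^{\max\{\sigma,\tau\}}\dd\tau .
\]
This is a part of the surcharge on the lonely edges that will not be needed. For a $\sigma$-active cut $i$ and $\tau\leq z_i$, we have
\begin{equation}\label{e:lonely}
\varphi^\tau(\ell_i)\geq\begin{cases}
\frac18a_i^{\max\{\sigma,\tau\}}&\text{if $\ell_i$ is $\tau$-short},\\[2pt]
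\frac14a_i^{\max\{\sigma,\tau\}}&\text{if $\ell_i$ is $\tau$-long},
\end{cases}
\end{equation}
where the second case uses $c(\ell_i)\geq a_i^\sigma$. We begin with the candidate of Step~\ref{st:double}, which also appears in the analysis of Seb\H{o}~\cite{S}.

\begin{lemma}\label{l:double}
$\frac12c(H)\leq L(S_\sigma)-K(\sigma)-\frac12A(\sigma)$.
\end{lemma}
\begin{proof}
Every lonely edge lies on the \st path of $S$, so Step~\ref{st:double} gives a tour of cost at most $2c(S)-A(\sigma)$. Since $d_S\geq0$, inequality~\eqref{e:lonely} gives $c(S)\leq L(S)-K(\sigma)$.
\end{proof}

For the candidates of Step~\ref{st:delete}, we construct a fractional $T$-join dominator. Fix $D$, and let $F$ and $T$ be as in the algorithm. Let $n_i^\tau$ be the number of $\tau$-short edges of $F$ in the $\tau$-active cut $i$, and define
\begin{align*}
y^\tau&:=(\alpha_\tau+\beta_\tau)\,\chi_{\{e\in F:\ e\text{ is $\tau$-long}\}}+\sum_{i:\ \tau\leq z_i<\sigma}\big(\alpha_\tau n_i^\tau+\beta_\tau[n_i^\tau\geq2]\big)\chi_{\{f_i^\tau\}},\\
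y&:=\frac x2+\sum_{i\in D}\frac{z_i}2\chi_{\{f_i^\sigma\}}+\int_0^1y^\tau\dd\tau .
\end{align*}

\begin{lemma}\label{l:dominator}
The vector $y$ is a fractional $T$-join dominator, and Step~\ref{st:delete} gives a tour of cost at most $c(F)+c_D(y)$.
\end{lemma}
\begin{proof}
The term $x/2$ suffices for every cut that is not narrow. For a narrow cut, $|U_i\cap T|$ is odd if and only if $|F\cap C_i|$ is even. Consider such a cut; the other terms of $y$ must contribute $z_i/2$ to it.

If $i$ is $\sigma$-active, then $i\in D$, and the second term suffices. Otherwise $C_i$ splits a $\sigma$-layer. As $F$ spans this layer, $F\cap C_i$ is nonempty, so it has at least two edges. Let $\tau\leq z_i$. If one of these edges is $\tau$-long, it contributes $\alpha_\tau+\beta_\tau$ to $y^\tau(C_i)$, and another edge accounts for at least $\alpha_\tau$. If none is, then $n_i^\tau\geq2$. In both cases $y^\tau(C_i)\geq2\alpha_\tau+\beta_\tau=1/2$, and integrating gives $z_i/2$.

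The candidate has the correct degree parities, and its cost is $c(F)+c_D(J)\leq c(F)+c_D(y)$. For connectivity we argue as in~\cite{SZ}. The components of $F$ are the parts into which the cuts of $D$ divide $V$. Each $i\in D$ has $|U_i\cap T|$ odd, so some $e\in J$ lies in $C_i$. This edge, together with the edges added for it, connects all the components adjacent to the cuts in $D\cap I_\sigma(e)$, and in particular the two adjacent to $C_i$.
\end{proof}

The next lemma explains the last term of $L$.

\begin{lemma}\label{l:twoshort}
For every level $\tau$, $\displaystyle\sum_{i\text{ $\tau$-active}}[n_i^\tau\geq2]\,a_i^\tau\leq\sum_{X\text{ a $\tau$-layer}}b_X^\tau\,d_S(X)$.
\end{lemma}
\begin{proof}
Fix $\theta$, and divide the cuts $i\in Q(\tau,\theta)$ with $n_i^\tau\geq2$ into maximal runs of consecutive $\tau$-active cuts. A run of $k$ cuts is adjacent to $k+1$ layers, each with $b_X^\tau>\theta$, and different runs are adjacent to different layers. Since $S$ is acyclic on the union of these $k+1$ layers,
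\[
\sum_X\big(|X|-1-d_S(X)\big)+2k\leq\sum_X|X|-1,
\]
that is, $\sum_Xd_S(X)\geq k$. Sum over the runs and integrate over $\theta$.
\end{proof}

\begin{lemma}\label{l:delete}
$c(H)\leq L(S_\sigma)-K(\sigma)+\frac12c(x)-\frac34\Delta(\sigma)-\frac14R(\sigma)-\frac38Z(\sigma)$.
\end{lemma}
\begin{proof}
Every edge in the support of $y-x/2$ lies in at most one $\sigma$-active cut, so $c_D$ and $c$ agree on it. Using $c(F)\leq c(S)-\sum_{i\in D}a_i^\sigma$ and $x(C_i)=2-z_i$, we obtain from Lemma~\ref{l:dominator} that
\begin{equation}\label{e:oneD}
c(H)\leq\frac{c(x)}2+\Big\{c(S)+\int_0^1c(y^\tau)\dd\tau\Big\}+\Big\{\sum_{i\in D}\Big(1-\frac{z_i}2\Big)a_i^\sigma-\sum_ex_e\max_{i\in D\cap I_\sigma(e)}a_i^\sigma\Big\}.
\end{equation}
Choose $D$ uniformly from the four members of $\mathcal{D}_\sigma$. We bound the expectations of the two expressions in braces.

A lonely edge contributes to $y^\tau$ only if it is $\tau$-long and is not deleted. Hence, by Lemma~\ref{l:twoshort},
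\[
c(y^\tau)\leq\varphi^\tau(S)+\beta_\tau\sum_Xb_X^\tau d_S(X)-\sum_{i:\ z_i\geq\max\{\sigma,\tau\}}[\ell_i\text{ is $\tau$-short or }i\in D]\,\varphi^\tau(\ell_i).
\]
Since $\Pr[i\in D]=\frac34$ and $\frac34\cdot\frac14\geq\frac18$, inequality~\eqref{e:lonely} shows that each term of the last sum has expectation at least $\frac18a_i^{\max\{\sigma,\tau\}}$. So the first expression has expectation at most $L(S)-K(\sigma)$.

Now fix an edge $e$ and a threshold $\theta$. If $\theta<N_e^\sigma$, then $e$ lies in two cuts that are consecutive in $Q(\sigma,\theta)$. At some moment of the coloring, $Q(\sigma,\theta)$ is exactly the set of colored cuts. So these two cuts have different colors, and every $D$ contains one of them. If $N_e^\sigma\leq\theta<M_e^\sigma$, then $e$ lies in one cut of $Q(\sigma,\theta)$, which belongs to $D$ with probability $3/4$. Thus
\[
\E\Big[\max_{i\in D\cap I_\sigma(e)}a_i^\sigma\Big]=\tfrac34M_e^\sigma+\tfrac14N_e^\sigma .
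\]
The second expression therefore has expectation $\frac34(A-\frac12Z)-\frac34(A+\Delta)-\frac14R$, evaluated at $\sigma$.
\end{proof}

\subsection{The average cost of the trees}

We next bound $\int_0^1L(S_\sigma)\dd\sigma$. The theorem of Gottschalk and Vygen~\cite{GV} is equivalent to the following lemma without its second integral. We write $u^+:=\max\{u,0\}$.

\begin{lemma}\label{l:trees}
Let $w:E\to\mathbb{R}$ be arbitrary. Let $g_\tau$ be the minimum weight of a $\tau$-tree, and let $w_i^\tau$ be the minimum weight of a $\tau$-short edge in the $\tau$-active cut $i$. Then
\[
\int_0^1g_\tau\dd\tau+\frac12\int_0^1\sum_{e\text{ $\tau$-long}}x_e\Big(w(e)-\max_{i\in I_\tau(e)}w_i^\tau\Big)^+\dd\tau\leq w(x).
\]
\end{lemma}

We postpone the proof to Section~\ref{ss:trees}. The lemma allows us to compute the surcharge on a long edge as if its cost were $M_e^\tau$.

\begin{lemma}\label{l:average}
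\[
\int_0^1L(S_\sigma)\dd\sigma\leq c(x)+\int_0^1\bigg\{\alpha_\tau\big(A(\tau)+\Delta(\tau)\big)+\beta_\tau\Big(\sum_{e\text{ $\tau$-long}}x_eM_e^\tau+\sum_{X\text{ a $\tau$-layer}}b_X^\tau d(X)\Big)\bigg\}\dd\tau .
\]
\end{lemma}
\begin{proof}
Let $w$ be the linear part of $L$. Then $w(e)=c(e)+\int_0^1\pi^\rho(e)\dd\rho$, where $\pi^\rho(e):=-\beta_\rho b_X^\rho$ if $e$ lies inside a $\rho$-layer $X$, and $\pi^\rho(e):=\varphi^\rho(e)$ otherwise.

Let $e$ be $\tau$-long with $c(e)>M_e^\tau$. Let $i\in I_\tau(e)$ and $f:=f_i^\tau$, so that $c(f)<c(e)$. We claim that $\pi^\rho(e)\geq\pi^\rho(f)$ at every level $\rho$.
\begin{itemize}
\item If $\rho\leq z_i$ and $e$ is $\rho$-long, then $\pi^\rho(f)\leq(\alpha_\rho+\beta_\rho)c(f)\leq\pi^\rho(e)$.
\item If $\rho\leq z_i$ and $e$ is $\rho$-short, then $\rho>\tau$. So $f$ is also $\rho$-short, and both values equal $\alpha_\rho a_i^\rho$.
\item If $\rho>z_i$, then $f$ lies inside the $\rho$-layer $X$ that $C_i$ splits. Either $e$ lies inside $X$ too and the values agree, or $e$ lies inside no layer and $\pi^\rho(e)\geq0\geq\pi^\rho(f)$.
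\end{itemize}
Hence $w(e)-w_i^\tau\geq w(e)-w(f)\geq c(e)-M_e^\tau$ for every $i\in I_\tau(e)$, and Lemma~\ref{l:trees} gives
\[
\int_0^1L(S_\sigma)\dd\sigma\leq L(x)-\frac12\int_0^1\sum_{e\text{ $\tau$-long}}x_e\big(c(e)-M_e^\tau\big)^+\dd\tau .
\]
On the other hand, $\alpha_\tau+\beta_\tau\leq1/2$ implies
\[
\varphi^\tau(x)\leq\alpha_\tau\sum_ex_eM_e^\tau+\beta_\tau\sum_{e\text{ $\tau$-long}}x_eM_e^\tau+\frac12\sum_{e\text{ $\tau$-long}}x_e\big(c(e)-M_e^\tau\big)^+ .
\]
Substitute this into the definition of $L(x)$.
\end{proof}

The coefficient of $\beta_\tau$ can be compared with the savings in Lemma~\ref{l:delete}.

\begin{lemma}\label{l:segments}
For every level $\tau$,
\[
\sum_{e\text{ $\tau$-long}}x_eM_e^\tau+\sum_{X\text{ a $\tau$-layer}}b_X^\tau d(X)\leq R(\tau)+2\Delta(\tau)+Z(\tau)-\tau A(\tau).
\]
\end{lemma}
\begin{proof}
Fix $\theta$ with $Q:=Q(\tau,\theta)\neq\emptyset$, and let $E_1$ be the set of $\tau$-long edges that lie in exactly one cut of $Q$. The integral of $x(E_1)$ over $\theta$ is $\sum_{e\text{ $\tau$-long}}x_eM_e^\tau-R(\tau)$. By~\eqref{e:Delta}, it suffices to prove
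\begin{equation}\label{e:segments}
x(E_1)+\sum_{X:\ b_X^\tau>\theta}d(X)\leq2\sum_{I\text{ a segment}}d(I)+\sum_{i\in Q}(z_i-\tau).
\end{equation}

For a segment $I$ and a cut $i\in Q$ bounding it, let $X$ be the $\tau$-layer of $I$ adjacent to $C_i$. Let $\gamma(I,i)$ be $d(X)$ plus the $x$-value of the edges of $C_i$ with an end in $I\setminus X$. An edge of $E_1$ joins two adjacent segments but does not join two adjacent layers. So the left-hand side of~\eqref{e:segments} is at most the sum of all the $\gamma(I,i)$.

If $X=I$, then $\gamma(I,i)=d(I)$. Otherwise let $j$ be the other cut bounding $X$, so that $z_j\geq\tau$. If $I$ has a second bounding cut $h\in Q$, then~\eqref{e:interval} gives
\[
\gamma(I,i)=d(X)+x(C_i\cap C_j)-x(C_i\cap C_h)=d(I)+\frac{z_h-z_j}2\leq d(I)+\frac{z_h-\tau}2 .
\]
If $I$ is the first or the last segment, then $d(I)=(1-z_i)/2$ and
\[
\gamma(I,i)=d(X)+x(C_i\cap C_j)=1-\frac{z_i+z_j}2\leq2d(I)+\frac{z_i-\tau}2 .
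\]
Both upper bounds also hold when $X=I$. Each cut of $Q$ bounds two segments, so summing gives~\eqref{e:segments}.
\end{proof}

\subsection{Proof of the $\left(\frac32+\frac1{132}\right)$ bound}

Following Traub and Vygen~\cite{TV}, we weight the levels so that every tree receives the same coefficient. We use Lemma~\ref{l:double} at the levels up to $\sigma_0$, and Lemma~\ref{l:delete} above it.

\begin{lemma}\label{l:combined}
For any choice of $\sigma_0\in[0,1)$,
\[
\Big(1-\frac{\sigma_0}2\Big)c(H)\leq\frac{3-\sigma_0}2c(x)-\frac14\int_0^{\sigma_0}(1+\tau)\Gamma(\tau)\dd\tau+\frac18\int_{\sigma_0}^1(1+\sigma_0-6\tau)\Gamma(\tau)\dd\tau .
\]
\end{lemma}
\begin{proof}
We have $\int_0^1K(\sigma)\dd\sigma=\frac14\int_0^1\tau A(\tau)\dd\tau$. Integrating the two lemmas over their ranges, and suppressing the argument $\tau$, gives
\begin{multline*}
\Big(1-\frac{\sigma_0}2\Big)c(H)\leq\int_0^1L(S_\sigma)\dd\sigma+\frac{1-\sigma_0}2c(x)\\
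-\int_0^1\frac{\tau A}4\dd\tau-\int_0^{\sigma_0}\frac A2\dd\tau-\int_{\sigma_0}^1\Big(\frac{3\Delta}4+\frac R4+\frac{3Z}8\Big)\dd\tau .
\end{multline*}
By Lemmas~\ref{l:average} and~\ref{l:segments},
\[
\int_0^1L(S_\sigma)\dd\sigma\leq c(x)+\int_0^{\sigma_0}\frac{A+\Delta}4\dd\tau+\int_{\sigma_0}^1\Big(\frac{A+\Delta}8+\frac{R+2\Delta+Z-\tau A}4\Big)\dd\tau .
\]
The terms in $R$ cancel, and with $\Gamma=A-\Delta$ we obtain
\[
\Big(1-\frac{\sigma_0}2\Big)c(H)\leq\frac{3-\sigma_0}2c(x)-\frac14\int_0^{\sigma_0}(\Gamma+\tau A)\dd\tau+\frac18\int_{\sigma_0}^1(\Gamma-Z-4\tau A)\dd\tau .
\]
For each $i$ with $z_i>\sigma_0$, the function $z_i+\sigma_0-2\tau$ is decreasing and has mean zero on $[\sigma_0,z_i]$, while $a_i^\tau$ is nonincreasing. So their product has a nonnegative integral over this interval. Summing over $i$ gives $\int_{\sigma_0}^1Z\dd\tau\geq\int_{\sigma_0}^1(2\tau-\sigma_0)A\dd\tau$. After this substitution, $A$ appears only with nonpositive coefficients, and Lemma~\ref{l:Gamma} lets us replace it by $\Gamma$.
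\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The factor $1+\sigma_0-6\tau$ is positive only for $\tau<(1+\sigma_0)/6$, and its integral from $\sigma_0$ to that point is $(1-5\sigma_0)^2/12$. Since $\Gamma$ is nonnegative and nonincreasing, the last two terms in Lemma~\ref{l:combined} add up to at most
\[
\frac{\Gamma(\sigma_0)}{96}\Big((1-5\sigma_0)^2-24\sigma_0-12\sigma_0^2\Big).
\]
For $\sigma_0=2/67$, the expression in parentheses is $(3249-3264)/4489<0$. Hence
\[
c(H)\leq\frac{3-\sigma_0}{2-\sigma_0}\,c(x)=\frac{199}{132}\,c(x).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:trees}}\label{ss:trees}

We first arrange the layers of all levels in a binary hierarchy. Rank the narrow cuts by $z_i$, breaking ties arbitrarily. Starting from $V$, split along the cuts one at a time, from the highest rank to the lowest. Cut $i$ splits one current set $Y_i$ into a left part $Y_i^-$ and a right part $Y_i^+$. The sets that arise, including $V$, are the \emph{cells}. They form a laminar family with the following properties:
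\begin{itemize}
\item every $\tau$-layer is a cell;
\item if a $\tau$-active cut splits a cell, then that cell is a union of $\tau$-layers;
\item for $\tau\leq z_i$, both $Y_i^-$ and $Y_i^+$ are unions of $\tau$-layers; for $\tau>z_i$, the cell $Y_i$ lies within one $\tau$-layer.
\end{itemize}

The gain over the Gottschalk-Vygen theorem comes from the next lemma, which uses the fact that all cuts outside the chain have value at least $2$. Call a $\tau$-active cut \emph{partial} for $W\subseteq V$ if $W$ meets both adjacent $\tau$-layers but does not contain their union. Let $p_\tau(W)$ be the number of such cuts.

\begin{lemma}\label{l:partial}
Every nonempty $W\subseteq V$ satisfies $2d(W)\geq\int_0^1p_\tau(W)\dd\tau$.
\end{lemma}
\begin{proof}
If $W$ is $U_i$ or $V\setminus U_i$, then $p_\tau(W)=[\tau>z_i]$, and equality holds. Equality also holds for $W=V$.

Call $W$ \emph{uniform outside} a cell $Y$ if it contains all or none of the vertices to the left of $Y$, and all or none of those to the right. We prove the inequality for the sets that are uniform outside $Y$, by induction on $|Y|$. The case $Y=V$ is the lemma.

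Suppose first that $Y$ is a minimal cell or that $W\cap Y\in\{\emptyset,Y\}$. At any level, the only layer that $W$ can meet without containing it is a layer that contains $Y$. Its left bounding cut can be partial only if $s\in W$, and its right one only if $t\in W$. So $p_\tau(W)\leq|W\cap\{s,t\}|$. Apart from the sets already treated, $x(\delta(W))\geq2$, and~\eqref{e:d} gives $2d(W)\geq|W\cap\{s,t\}|$.

Now let $Y=Y_i$ and $W\cap Y\notin\{\emptyset,Y\}$. We may assume, after exchanging left and right if necessary, that
\begin{enumerate}[(a)]
\item $W$ meets $Y_i^-$ and does not contain $Y_i^+$; and
\item at each level where cut $i$ is partial for $W$, the layer to its right is not contained in $W$.
\end{enumerate}
Indeed, both conditions hold if $W\cap Y_i^+=\emptyset$ or $Y_i^-\subseteq W$, and their mirror images hold if $W\cap Y_i^-=\emptyset$ or $Y_i^+\subseteq W$. In the remaining case, (a) holds in both directions. The levels at which $W$ contains the layer to the left of $C_i$ form an initial interval of $(0,z_i]$, and so do the levels at which it contains the layer to the right. One interval contains the other, which gives (b) in one of the two directions.

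The set $W\cap U_i$ is nonempty and uniform outside $Y_i^-$, and $W\cup U_i$ is uniform outside $Y_i^+$. We claim that, at every level,
\begin{equation}\label{e:uncross}
p_\tau(W)+p_\tau(U_i)\leq p_\tau(W\cap U_i)+p_\tau(W\cup U_i).
\end{equation}
If $\tau\leq z_i$, then $p_\tau(U_i)=0$. A cut $j$ that is partial for $W$ is partial for $W\cap U_i$ if $j<i$, and for $W\cup U_i$ if $j\geq i$; for $j=i$ this is (b). If $\tau>z_i$, then $Y$ lies within one layer, which contains neither $s$ nor $t$. By (a), each of the four sets meets this layer without containing it. So each term of~\eqref{e:uncross} equals the number of endpoints in its set, and the two sides are equal.

By submodularity, $d(W)\geq d(W\cap U_i)+d(W\cup U_i)-d(U_i)$. The induction hypothesis, the equality for $U_i$, and~\eqref{e:uncross} complete the proof.
\end{proof}

We next reduce Lemma~\ref{l:trees} to a rank inequality. Let $r_\tau$ be the rank function of $\mathcal{M}_\tau$, and let $B\subseteq E$. A $\tau$-active cut is \emph{served} at level $\tau$ if it contains a $\tau$-short edge of $B$. A served cut remains served as long as it is active. So there is a number $\lambda_i\in[0,z_i]$ such that cut $i$ is served exactly at the levels in $(\lambda_i,z_i]$. An edge $e\notin B$ is \emph{spare} at level $\tau$ if it is $\tau$-long and all the cuts in $I_\tau(e)$ are served at level $\tau$. Define
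\[
\omega_B(e):=\frac{x_e}2\int_0^1[e\text{ is spare at level }\tau]\dd\tau,\qquad
\Psi(B):=\int_0^1r_\tau(B)\dd\tau-x(B)-\omega_B(E).
\]

\begin{lemma}\label{l:rank}
$\Psi(B)\geq0$ for every $B\subseteq E$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:trees}]
Adding a constant to $w$ changes both sides equally, so assume $w\geq0$. Let $B_\theta:=\{e: w(e)\leq\theta\}$. The greedy algorithm gives $g_\tau=\int_0^\infty(n-1-r_\tau(B_\theta))\dd\theta$, and we have $w(x)=\int_0^\infty(n-1-x(B_\theta))\dd\theta$. A $\tau$-long edge $e$ is spare for $B_\theta$ at level $\tau$ exactly when $\max_{i\in I_\tau(e)}w_i^\tau\leq\theta<w(e)$. So the right-hand side of the claimed inequality minus its left-hand side is $\int_0^\infty\Psi(B_\theta)\dd\theta\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rank}]
Suppose the lemma is false. Choose a minimal cell $Y$ such that some $B\subseteq E(Y)$ has $\Psi(B)<0$, and then a maximal such $B$. By a \emph{component} we mean the vertex set of a connected component of $(V,B)$. We first derive two properties of the components from this choice, and then use them to show that $\Psi(B)\geq0$.

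For a set $I\subseteq V$, consider the inequality
\begin{equation}\label{e:inside}
\int_0^1r_\tau(B[I])\dd\tau\geq x(B[I])+\omega_B(E(I)).
\end{equation}
It holds for every cell $I\subsetneq Y$. Indeed, if a $\tau$-active cut splits $I$, then all its $\tau$-short edges lie inside $I$. So $\omega_B$ and $\omega_{B[I]}$ agree on $E(I)$, and~\eqref{e:inside} follows from $\Psi(B[I])\geq0$.

\begin{claim}\label{c:fill}
Let $I\subseteq Y$ be a union of consecutive $\sigma$-layers that satisfies~\eqref{e:inside}. Then there is no edge $e_0\in E(I)\setminus B$ that, for every $\tau>\sigma$, is spanned in $\mathcal{M}_\tau$ by $B$ but not by $B[I]$.
\end{claim}
\begin{proof}
Suppose $e_0$ exists, and let $B':=B\cup E(I)$. By submodularity, at every level
\[
r_\tau(B')-r_\tau(B)\leq r_\tau(E(I))-r_\tau(B[I])\leq|I|-1-r_\tau(B[I]).
\]
For $\tau>\sigma$, applying the same argument to $B\cup\{e_0\}$ improves this bound by $1$. An edge outside $E(I)$ that is spare for $B$ at some level is also spare for $B'$ at that level. Therefore
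\begin{align*}
\Psi(B')-\Psi(B)&\leq|I|-1-\int_0^1r_\tau(B[I])\dd\tau-(1-\sigma)-x(E(I))+x(B[I])+\omega_B(E(I))\\
&\leq d(I)-(1-\sigma)\ \leq\ 0,
\end{align*}
by~\eqref{e:inside} and Lemma~\ref{l:layers}. This contradicts the maximality of $B$.
\end{proof}

\begin{claim}\label{c:connected}
If two vertices of a cell $I$ lie in the same component, then they are connected in $B[I]$.
\end{claim}
\begin{proof}
Suppose this fails for $u$ and $v$, and let $I$ be the largest cell for which it fails. As $u,v\in Y$ and $B[Y]=B$, laminarity gives $I\subsetneq Y$. So $I$ is $Y_i^-$ or $Y_i^+$ for some $i$, and $u$ and $v$ are connected in $B[Y_i]$. For $\tau>z_i$, the cell $Y_i$ lies within one layer, so $\{u,v\}$ is spanned by $B$ but not by $B[I]$. This contradicts Claim~\ref{c:fill} with $\sigma=z_i$.
\end{proof}

\begin{claim}\label{c:gap}
If $\lambda_i>0$, then no component meets both of the $\lambda_i$-layers adjacent to $C_i$.
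\end{claim}
\begin{proof}
Let $X$ and $X'$ be these layers, and suppose that $u\in X$ and $v\in X'$ lie in the same component. Then $C_i$ splits $Y$, so $I:=X\cup X'\subseteq Y_i\subseteq Y$. Cut $i$ is not served at level $\lambda_i$, so $B$ has no edge between $X$ and $X'$, and $r_\tau(B[I])=r_\tau(B[X])+r_\tau(B[X'])$ at every level. An edge between $X$ and $X'$ is never spare: it is not long at levels above $\lambda_i$, and it lies in an unserved cut at the other levels. Thus~\eqref{e:inside} for $I$ is the sum of~\eqref{e:inside} for the cells $X$ and $X'$.

For $\lambda_i<\tau\leq z_i$, the edge $\{u,v\}$ is a short edge of a served cut, so $B$ spans it. For $\tau>z_i$, the set $B$ spans it because $u$ and $v$ are connected in $B[Y_i]$, by Claim~\ref{c:connected}. The set $B[I]$ spans it at none of these levels, as $B[I]\cap C_i=\emptyset$. This contradicts Claim~\ref{c:fill} with $\sigma=\lambda_i$.
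\end{proof}

We can now compute the ranks. Let $\kappa$ be the number of components, and let $k_i$ be the number of those that meet both $Y_i^-$ and $Y_i^+$. Let $\nu_i$ be the $x$-value of the edges of $B\cap C_i$ that lie in these $k_i$ components. By Claim~\ref{c:connected}, the graphs $(X,B[X])$ over all $\tau$-layers $X$ have $\kappa+\sum_{i\text{ $\tau$-active}}k_i$ connected components in total. The rank $r_\tau(B)$ is $n$ minus this number, plus the number of served cuts. A cut with $k_i=0$ is never served. Hence
\begin{equation}\label{e:ranks}
\int_0^1r_\tau(B)\dd\tau=n-\kappa-\sum_{i:\ k_i\geq1}\big(z_i(k_i-1)+\lambda_i\big).
\end{equation}

Call cut $i$ \emph{loose} if $k_i\geq2$, or if $k_i=1$ and $\nu_i\leq1-(z_i+\lambda_i)/2$. Call it \emph{firm} if $k_i=1$ and it is not loose. Every firm cut has $\lambda_i=0$. Otherwise, by Claim~\ref{c:gap}, its component would miss an adjacent $\lambda_i$-layer. All edges of that component in $C_i$ would then lie in the cut $j$ on the far side of this layer, where $z_j\geq\lambda_i$, and~\eqref{e:interval} would give $\nu_i\leq1-(z_i+\lambda_i)/2$. In particular, only loose cuts contribute to the sum in~\eqref{e:ranks}.

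We now break the components into \emph{fragments}. Process the loose cuts from the highest rank to the lowest. When cut $i$ is reached, no earlier cut has split $Y_i$. So for each of the $k_i$ components counted at $i$, its intersection with $Y_i$ lies in a single current fragment; split this fragment along $C_i$ into two nonempty parts. We end with a partition $\mathcal{W}$ of $V$ into $\kappa+\sum_{i\text{ loose}}k_i$ fragments. The edges of $B$ between different fragments have $x$-value at most $\sum_{i\text{ loose}}\nu_i$. Thus~\eqref{e:ranks} gives
\begin{equation}\label{e:budget}
\int_0^1r_\tau(B)\dd\tau-x(B)\ \geq\ \sum_{i\text{ loose}}h_i+\sum_{W\in\mathcal{W}}d(W)+\sum_{W\in\mathcal{W}}x(E(W)\setminus B),
\end{equation}
where $h_i:=k_i-z_i(k_i-1)-\lambda_i-\nu_i$. It remains to show that the right-hand side is at least $\omega_B(E)$.

At a level $\tau\in(\lambda_i,z_i]$, the spare edges in $C_i$ have $x$-value at most
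\[
\eta_i:=2-z_i-\lambda_i-\nu_i\ \geq\ 0 .
\]
Indeed, spare edges are not in $B$; and if $\lambda_i>0$, the $\lambda_i$-short edges of $C_i$ are neither in $B$ nor spare at level $\tau$, and they have $x$-value at least $\lambda_i$ by Lemma~\ref{l:layers}. A firm cut $i$ has $\eta_i<1$. It is served at the lowest level, so it contains an edge of $B$ that lies in no other narrow cut. Both ends of this edge lie in one fragment $W_i$, which therefore meets both layers adjacent to $C_i$ at every level $\tau\leq z_i$.

Consider a pair $(e,\tau)$ such that $e$ is spare at level $\tau$. It contributes to $\omega_B(E)$ at rate $x_e/2$. Each cut in $I_\tau(e)$ is served, and hence is loose or firm. We distinguish three cases, one for each sum in~\eqref{e:budget}.

\paragraph{Case 1.} Some $i\in I_\tau(e)$ is loose. Charge the pair to $i$. The total charge to $i$ is at most $(z_i-\lambda_i)\eta_i/2$. If $k_i\geq2$, then $h_i\geq\eta_i$, which covers it. If $k_i=1$, let $\epsilon:=1-(z_i+\lambda_i)/2-\nu_i\geq0$. Then $\eta_i\leq1+\epsilon$ and $h_i=(z_i-\lambda_i)/2+\epsilon$, which again covers it.

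\paragraph{Case 2.} All cuts in $I_\tau(e)$ are firm, and some $i\in I_\tau(e)$ is partial for $W_i$ at level $\tau$. Charge the pair to $W_i$. Since $\eta_i<1$, a fragment $W$ is charged at rate at most $p_\tau(W)/2$ at level $\tau$. By Lemma~\ref{l:partial}, its total charge is at most $d(W)$.

\paragraph{Case 3.} Every $i\in I_\tau(e)$ is firm, and $W_i$ contains both $\tau$-layers adjacent to $C_i$. Consecutive cuts of $I_\tau(e)$ share a layer, so all these fragments are one fragment $W$, and $e\in E(W)\setminus B$. Charge the pair to the term $x_e$ in the last sum of~\eqref{e:budget}. This term receives at most $x_e/2$ in total.

\medskip
Hence $\Psi(B)\geq0$, a contradiction.
\end{proof}

\section{Application to third-integral solutions}\label{s:appl}

The analysis of Seb\H{o} and van Zuylen~\cite{SZ} gives the factor $3/2$ when every narrow cut has value at most $3/2$, as is the case for half-integral solutions. Lemma~\ref{l:combined} extends this range to $5/3$.

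\begin{thm}\label{t:third}
Let $x$ be a feasible solution to the path-variant Held-Karp relaxation in which every narrow cut has value at most $5/3$. Then a Hamiltonian \st path of cost at most $\frac32c(x)$ can be found in polynomial time. In particular, this holds whenever $3x$ is integral.
\end{thm}
\begin{proof}
Run Algorithm~\ref{a:main} with $\sigma_0=0$. By Lemma~\ref{l:combined},
\[
c(H)\leq\frac32c(x)+\frac18\int_0^1(1-6\tau)\Gamma(\tau)\dd\tau .
\]
Every $z_i$ is at least $1/3$, so $\Gamma$ is constant on $(0,1/3]$, and $1-6\tau$ integrates to zero over this interval. For $\tau>1/3$ the integrand is nonpositive.
\end{proof}

\section{Open questions}\label{s:oq}

The main question is still whether the integrality gap is exactly $3/2$. Our loss comes from the levels below about $1/6$, where part of the repair is charged to short edges and the deletion of lonely edges does not recover it. Moving all of the repair to long edges would mean taking $\alpha_\tau=0$ and $\beta_\tau=1/2$. Lemma~\ref{l:trees} is strong enough for this choice, but the savings in Lemma~\ref{l:delete} are not. A better rule for choosing the deleted edges, together with a sharper form of Lemma~\ref{l:segments}, might reduce the loss further.

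A second question concerns $T$-tours, for which Traub~\cite{T} proved an LP-relative guarantee of $11/7$. There the narrow cuts need not form a chain, and the layered decomposition can fail~\cite{GV}. It would be interesting to know whether some analogue of Lemma~\ref{l:partial} can still pay for tree edges that cross many narrow cuts.

\end{document}
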